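\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\V}{\mathcal V}
\newcommand{\Ed}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\Hy}{\mathbb H}
\newcommand{\W}{\mathbb W}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}

\title{Stability of the stochastic matching model on complete uniform hypergraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rahme and Moyal proved that the non-idling matching model on a complete $3$-uniform hypergraph is stable if and only if every class has arrival probability less than $1/3$. We prove this in a few lines, using a quadratic form that matchings leave unchanged and whose drift is exactly affine. The proof works for hyperedges of any size $r$, with threshold $1/r$, as conjectured in Rahme's thesis. The same form gives the exact stability region of `Match the Longest' on the incomplete hypergraphs of the thesis. We also include a direct proof of the thesis's product form for `First Come, First Matched' on multigraphs.
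\end{abstract}

\section{Introduction}

\subsection{Context and motivation}

In a stochastic matching model, items of random classes arrive one at a time and wait until they can leave in a compatible group. The model is stable if its buffer is a positive recurrent Markov chain. Mairesse and Moyal \cite{MM} studied groups of two, described by a graph. Rahme's thesis \cite{R} allows larger groups, described by a hypergraph (see also \cite{RM}), and pairs within a class, described by self-loops (see also \cite{BMMR}). All policies in \cite{R} are non-idling: an arrival that can be matched is matched at once.

\subsection{Problem statement}

The central stability result of the thesis is \cite[Theorem 4.1]{R}. On a complete $3$-uniform hypergraph of order at least $4$, under any admissible policy, the model is stable exactly when the arrival law satisfies $\mu(i)<1/3$ for all $i$. The proof introduces an auxiliary walk in the quarter plane and applies the classification of \cite{FMM} to it. It then transfers to the buffer an asymptotic drift estimate for the square root of a quadratic form. The extension to $r$-uniform hypergraphs is conjectured in the Perspectives of \cite{R}.

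For general $r$, Nain, Vardoyan, Guha and Towsley \cite{NVGT} treated uniform $\mu$, in the language of quantum switches. In 2026, Mathieu \cite{M} and Nguyen and Bu\v{s}i\'c \cite{NB} characterized the hypergraphical models that \emph{some} policy stabilizes. In particular, \cite[Proposition 4.5]{M} finds the threshold $1/r$ for complete $r$-uniform hypergraphs. The policies in these two papers idle, so their results do not imply \cite[Theorem 4.1]{R}, and \cite{M} lists the non-idling conjecture as open.

\subsection{Objectives and contributions}

Our main purpose is a short proof of \cite[Theorem 4.1]{R}, valid for all $r$ (Theorem~\ref{thm:main}). For a vector $x$ of queue lengths, put
\begin{equation}\label{eq:Q}
Q(x)=r\sum_i x_i^2-\Bigl(\sum_i x_i\Bigr)^2 .
\end{equation}
On a complete hypergraph, the buffer and the incoming item always lie within a single hyperedge, and there $Q$ depends only on differences of queue lengths. So matchings do not change $Q$, and its drift can be computed as if they never occurred. No auxiliary chain, boundary case or asymptotic expansion is needed.

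Forms of this kind have been used before. For $r=3$, $Q$ is proportional to one of the forms whose square root appears in \cite{R}. As we recall it, the proof in \cite{NVGT} for uniform $\mu$ also uses a symmetric quadratic form. Nguyen and Bu\v{s}i\'c \cite{NB} use sums of squared pairwise differences precisely because matchings preserve them, and Gupta \cite{G} uses a cyclic variant. In those two works each item is committed to a hyperedge on arrival, and each hyperedge has its own buffer. Our observation is that on a complete hypergraph the single form \eqref{eq:Q} serves for all hyperedges at once, on the actual buffer, with an exact drift for every $\mu$.

Adding a small multiple of $(\sum_i x_i)^2$ to $Q$ gives Theorem~\ref{thm:incomplete}. It replaces the sufficient condition of \cite[Theorem 4.2]{R}, obtained there from a table of four-step transitions, by a necessary and sufficient one.

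Finally, we reprove the principal multigraph result, \cite[Theorem 5.1]{R} (Theorem~\ref{thm:fcfm}). The thesis follows the reversibility argument of \cite{MBM}, with two auxiliary chains. Comte \cite{C} gave a simpler proof for graphs, using the partial balance equations of order-independent queues \cite{BKK,BK}, and noted that it adapts to self-loops. We use the same equations. Our gain here is modest: a swap of two adjacent letters replaces the induction that verifies them.

\subsection{Outline}

Section~\ref{sec:model} defines the model. The results are stated in Section~\ref{sec:results} and illustrated in Section~\ref{sec:examples}. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:remaining} contains the other proofs. No result of \cite{R} is used.

\section{Stochastic matching model}\label{sec:model}

\subsection{The model}

Let $\V$ be a finite set of $q$ classes and $\mu$ a probability measure with support $\V$. The classes $V_1,V_2,\dots$ of the arrivals are i.i.d.\ with law $\mu$. The matching structure is one of the following.
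\begin{itemize}
\item An $r$-uniform hypergraph, $r\ge2$, that is, a family of $r$-subsets of $\V$ called hyperedges. A compatible group consists of one item of each class of a hyperedge. The hypergraph is \emph{complete} if all $r$-subsets are hyperedges.
\item A multigraph, that is, a graph in which self-loops are allowed. A compatible group consists of two items of adjacent classes, and we set $r=2$.
\end{itemize}
Every class is assumed to belong to some edge or hyperedge.

If an arrival forms a compatible group with stored items, one such group leaves. Otherwise the arrival is stored. An \emph{admissible} policy $\Phi$ chooses the group from the ordered buffer content, the arriving class and possibly an independent draw. `Match the Longest' (\textsc{ml}) chooses an available hyperedge of largest total queue length. On a multigraph, `First Come, First Matched' (\textsc{fcfm}) chooses the oldest compatible item.

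\subsection{Markov representation and stability}

Let $W_n$ be the word listing the stored classes at time $n$, oldest first. It is a Markov chain on the set $\W$ of words that contain no compatible group. The model is \emph{stable} if this chain is positive recurrent.

The chain is irreducible. Any word of $\W$ is reached from the empty word $\varepsilon$ by letting its letters arrive in order. Conversely, given a stored item, let the other members of a compatible group containing it arrive until some matching occurs. This adds at most $r-1$ items and removes $r$, so repeating it leads to $\varepsilon$.

Let $X_n\in\mathbb N^{\V}$ be the vector of queue lengths at time $n$. We write $|x|=\sum_i x_i$, $\e_i$ for the unit vectors, and $\one_H=\sum_{i\in H}\e_i$. The \emph{support} of $x$ is $\{i:x_i>0\}$. For a function $F$ of the queue lengths, $\Delta F$ denotes the drift $\E[F(X_{n+1})-F(X_n)\mid W_n]$.

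\subsection{Useful probabilistic results}

Besides Wald's identity and the ergodic theorem, we use three textbook facts on irreducible countable Markov chains \cite{B}.
\begin{itemize}
\item[(F)] (Foster.) If some nonnegative function has finite drift everywhere, and drift at most $-1$ outside a finite set, then the chain is positive recurrent.
\item[(H)] In a positive recurrent chain, the hitting time of any state from any other has finite mean.
\item[(I)] Given a positive invariant measure, the chain is positive recurrent if and only if this measure has finite mass. The normalized measure is then the unique stationary law.
\end{itemize}

\section{Main results}\label{sec:results}

\begin{theorem}\label{thm:main}
Let $\Hy$ be the complete $r$-uniform hypergraph of order $q>r\ge2$, and let $\Phi$ be any admissible policy. The model $(\Hy,\Phi,\mu)$ is stable if and only if $\mu(i)<1/r$ for all $i\in\V$.
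\end{theorem}

The case $r=3$ is \cite[Theorem 4.1]{R}. Since the drift in our proof is exact, it also gives a formula for the mean queue lengths.

\begin{corollary}\label{cor:mean}
If the model of Theorem~\ref{thm:main} is stable, its stationary vector of queue lengths $X$ satisfies
\[
\sum_{i\in\V}\bigl(1-r\mu(i)\bigr)\,\E[X(i)]=\frac{r-1}{2}.
\]
\end{corollary}

\begin{theorem}\label{thm:incomplete}
Let $q>r\ge2$, and let $\J$ be a family of $r$-subsets of $\V$, any two of which share at most $r-2$ nodes. Let $\Hy'$ be the complete $r$-uniform hypergraph with the members of $\J$ deleted. The model $(\Hy',\textsc{ml},\mu)$ is stable if and only if
\begin{equation}\label{eq:cond}
\mu(i)<\frac1r\ \text{ for all } i\in\V,\qquad\text{and}\qquad \mu(H)<\frac{r-1}{r}\ \text{ for all } H\in\J .
\end{equation}
\end{theorem}

This contains \cite[Theorem 4.2]{R}, where $r=3$ and the members of $\J$ are disjoint. Indeed, that theorem assumes, among other things, that $\mu(i)<1/3$ for all $i$ and that $\mu(T)>1/3$ for every set $T$ meeting all hyperedges. Taking $T=\V\setminus H$ gives \eqref{eq:cond}.

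For a multigraph $G$, let $\Ed(U)$ be the set of neighbours of the nodes of $U\subset\V$, and let $\V_2$ be the set of nodes without a self-loop. A set $I$ is \emph{independent} if $I\cap\Ed(I)=\emptyset$, which forces $I\subset\V_2$. We write $\mu\in\textsc{Ncond}(G)$ if $\mu(I)<\mu(\Ed(I))$ for all nonempty independent sets $I$.

\begin{theorem}\label{thm:fcfm}
The model $(G,\textsc{fcfm},\mu)$ is stable if and only if $\mu\in\textsc{Ncond}(G)$. Its stationary law is then $\alpha\pi$, where $\pi(\varepsilon)=1$,
\[
\pi(w_1\dots w_n)=\prod_{l=1}^n\frac{\mu(w_l)}{\mu(\Ed(\{w_1,\dots,w_l\}))},
\qquad
\frac1\alpha=1+\sum_{(c_1,\dots,c_k)}\prod_{l=1}^k\frac{\mu(c_l)}{\mu(\Ed(S_l))-\mu(S_l\cap\V_2)} .
\]
The sum is over all nonempty lists of distinct, pairwise non-adjacent nodes (which may carry self-loops), and $S_l=\{c_1,\dots,c_l\}$.
\end{theorem}

\section{A few examples}\label{sec:examples}

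\begin{example}
For uniform $\mu$, Corollary~\ref{cor:mean} gives
\[
\E|X|=\frac{q(r-1)}{2(q-r)}.
\]
This is the case in which \cite{NVGT} obtained the mean in closed form. The three-way kidney exchange of \cite[Chapter 7]{R} has $q=4$ and $r=3$, so with equally likely classes it stores four items on average.
\end{example}

\begin{example}
Take $\V=\{1,\dots,5\}$ and all triples except $\{1,2,3\}$. By Theorem~\ref{thm:incomplete}, \textsc{ml} is stable exactly when $\max_i\mu(i)<1/3<\mu(4)+\mu(5)$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Necessary condition of stability}

The conditions below are known \cite{R,M}. Starting from a single item, as is also done in \cite{NB}, avoids a separate treatment of the equality case.

\begin{lemma}\label{lem:nec}
Consider a stable model on an $r$-uniform hypergraph. If every hyperedge has at most $k<r$ nodes in a nonempty set $B\subset\V$, then $\mu(B)<k/r$.
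\end{lemma}

\begin{proof}
Start with one item, whose class is in $B$, and let $T$ be the first time the buffer is empty. By (H), $\E T<\infty$. Exactly $(1+T)/r$ matchings occur up to time $T$, and they remove all items with class in $B$. Hence
\[
1+\#\{1\le n\le T:V_n\in B\}\le \frac kr\,(1+T).
\]
By Wald's identity, $\bigl(k/r-\mu(B)\bigr)\E T\ge 1-k/r>0$.
\end{proof}

Taking $B=\{i\}$ and $k=1$ shows that the condition of Theorem~\ref{thm:main} is necessary.

\subsection{Sufficient condition of stability}

If $y$ is supported in an $r$-set $H$, then the form \eqref{eq:Q} can be written as
\begin{equation}\label{eq:sos}
Q(y)=\sum_{\{i,j\}\subset H}(y_i-y_j)^2,
\qquad\text{so that}\qquad Q(y)\ge0\quad\text{and}\quad Q(y-\one_H)=Q(y).
\end{equation}

Let $X_n=x$ and $V_{n+1}=v$. Since the hypergraph is complete, $x$ has at most $r-1$ nonzero coordinates. Thus $Q(x)\ge0$, and $y=x+\e_v$ is supported in an $r$-set $H$. The next state is $y$ if no matching occurs, and $y-\one_H$ otherwise. In both cases, by \eqref{eq:sos},
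\begin{equation}\label{eq:step}
Q(X_{n+1})-Q(x)=Q(x+\e_v)-Q(x)=r-1+2\bigl(rx_v-|x|\bigr).
\end{equation}
Averaging over $v$ gives
\begin{equation}\label{eq:drift}
\Delta Q=r-1-2\sum_{i\in\V}\bigl(1-r\mu(i)\bigr)x_i .
\end{equation}
If $\mu(i)<1/r$ for all $i$, this is at most $-1$ for all but finitely many words. By (F), the model is stable. \qed

\begin{remark}
Suppose that $\V$ is split into more than $r$ parts, and that the hyperedges are the $r$-sets with nodes in $r$ different parts. The total queue lengths of the parts then evolve as above, and Lemma~\ref{lem:nec} applies to each part with $k=1$. So, under any admissible policy, the model is stable if and only if each part has mass less than $1/r$. For $r=3$ this is \cite[Corollary 4.2]{R}.
\end{remark}

\section{Remaining proofs}\label{sec:remaining}

\subsection{Proof of Corollary~\ref{cor:mean}}

Put $f(x)=\sum_i(1-r\mu(i))x_i$, whose coefficients are positive by Theorem~\ref{thm:main}. Starting from $\varepsilon$, summing \eqref{eq:drift} and using $Q\ge0$, we get
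\[
\frac1n\sum_{k<n}\E f(X_k)\le\frac{r-1}{2}.
\]
The ergodic theorem applied to $f\wedge K$, followed by $K\to\infty$, shows that $\E f(X)<\infty$. Hence $\E|X|<\infty$.

Now let the chain be stationary. By \eqref{eq:step}, $D=Q(X_1)-Q(X_0)$ is integrable. The variables $(Q(X_1)\wedge K)-(Q(X_0)\wedge K)$ have mean zero, are dominated by $|D|$, and converge to $D$. So $\E D=0$, which by \eqref{eq:drift} is the claim. \qed

\subsection{Proof of Theorem~\ref{thm:incomplete}}

Any two $r$-subsets of an $(r+1)$-set share $r-1$ nodes, so at most one of them is in $\J$. It follows that every node lies in a hyperedge. It also follows that the support of a state either has at most $r-1$ nodes or belongs to $\J$. In particular, $Q\ge0$ on all states, by \eqref{eq:sos}.

Necessity is Lemma~\ref{lem:nec}, applied with $B=\{i\}$, $k=1$, and with $B=H\in\J$, $k=r-1$.

Assume \eqref{eq:cond}. Set $\eta=\min_i(1-r\mu(i))>0$ and $L(x)=Q(x)+\frac\eta2|x|^2$. Let $X_n=x$.

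\medskip\noindent
(i) \emph{The support of $x$ has at most $r-1$ nodes.} The argument for \eqref{eq:drift} applies unchanged, and $|X_{n+1}|\le|x|+1$. Therefore
\[
\Delta L\le r-1-2\eta|x|+\tfrac\eta2(2|x|+1)=r-1+\tfrac\eta2-\eta|x| .
\]

\noindent
(ii) \emph{The support of $x$ is some $H\in\J$.} Let $m=\min_{i\in H}x_i$. An arrival of class $v\in H$ is stored. An arrival of class $v\notin H$ can be matched with any $r-1$ classes of $H$, and \textsc{ml} leaves out a class $j$ with $x_j=m$. The next state is then $x+\e_j-\one_H$.

By \eqref{eq:sos}, we thus have $Q(X_{n+1})=Q(x+\e_u)$, where $u=v$ in the first case and $u=j$ in the second. Moreover,
\[
\E[x_u]=m+\sum_{i\in H}\mu(i)(x_i-m)\le m+\frac1r\sum_{i\in H}(x_i-m)=\frac{|x|}{r}.
\]
The second equality in \eqref{eq:step} now gives $\Delta Q\le r-1$. The total $|x|$ increases by $1$ with probability $\mu(H)$, and decreases by $r-1$ otherwise. Hence
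\[
\Delta L\le r-1+\tfrac\eta2(r-1)^2-\eta\bigl(r-1-r\mu(H)\bigr)|x| .
\]

By \eqref{eq:cond}, both bounds tend to $-\infty$ as $|x|\to\infty$, and (F) applies. \qed

\subsection{Proof of Theorem~\ref{thm:fcfm}}

For a word $w$, let $\Ed(w)$ be the set of neighbours of its letters, and put $a(w)=\mu(\Ed(w))$. In particular $a(\varepsilon)=0$.

\medskip\noindent
\underline{Step 1}: $\pi$ is invariant. Fix $w=w_1\dots w_n\in\W$. Under $\pi$, the flow into $w$ due to storing an item is
\[
\pi(w_1\dots w_{n-1})\mu(w_n)=\pi(w)a(w).
\]
The right-hand side is also correct for $w=\varepsilon$, where this flow is zero.

Every other transition into $w$ deletes the letter in position $p+1$ from a word
\[
u^p=w_1\dots w_p\,v\,w_{p+1}\dots w_n,\qquad 0\le p\le n,
\]
and such a word is in $\W$ exactly when $v\notin\Ed(w)$. Under \textsc{fcfm}, this deletion has probability $a(w_1\dots w_pv)-a(w_1\dots w_p)$.

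Fix $v\notin\Ed(w)$. Set $t_p=\pi(u^p)\,a(w_1\dots w_pv)$ and $t_{-1}=0$. For $p\ge1$, the words $u^{p-1}$ and $u^p$ differ by a swap of adjacent letters, which affects only the $p$-th denominator in $\pi$. Therefore
\[
\pi(u^p)\,a(w_1\dots w_p)=t_{p-1},
\]
and this holds for $p=0$ too. The flow into $w$ due to deleting a letter $v$ is thus
\[
\sum_{p=0}^n(t_p-t_{p-1})=t_n=\pi(wv)\,a(wv)=\pi(w)\mu(v).
\]
Summing over $v\notin\Ed(w)$ gives $\pi(w)(1-a(w))$. The total flow into $w$ is therefore $\pi(w)$.

\medskip\noindent
\underline{Step 2}: the mass of $\pi$. As in \cite{R}, group the nonempty words of $\W$ by the list $(c_1,\dots,c_k)$ of their distinct letters, in order of first appearance. The words in this group are the $c_1z_1c_2z_2\dots c_kz_k$, where each $z_l$ is an arbitrary word over $S_l\cap\V_2$. Their total mass is
\[
\prod_{l=1}^k\Biggl[\frac{\mu(c_l)}{\mu(\Ed(S_l))}\sum_{m\ge0}\Bigl(\frac{\mu(S_l\cap\V_2)}{\mu(\Ed(S_l))}\Bigr)^m\Biggr].
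\]
Each set $S_l\cap\V_2$ is empty or independent. So if $\mu\in\textsc{Ncond}(G)$, all ratios in the geometric series are less than $1$, and $\pi(\W)$ equals the stated value of $1/\alpha$. If instead $\mu(I)\ge\mu(\Ed(I))$ for a nonempty independent set $I$, the last series diverges for any list with $S_k=I$. The theorem follows from (I). \qed

\section{Discussion of results and conclusion}

The stability of complete uniform hypergraphs comes down to the identity \eqref{eq:drift}. It holds in every state, for every $r$ and every admissible policy, and the threshold $1/r$ can be read from its coefficients. When a sparse family of hyperedges is deleted, the only new states have support in a deleted hyperedge, and one extra term in the Lyapunov function handles them. By Lemma~\ref{lem:nec}, no admissible policy has a larger stability region than \textsc{ml} on these hypergraphs.

The argument relies on the buffer having at most $r$ nonempty queues. It therefore does not settle the conjecture of \cite{R} on non-idling policies for the Fano plane, where four queues can be nonempty. Nor can it extend to all hypergraphs: \cite{M} gives a stabilizable model that no non-idling policy stabilizes.

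\end{document}
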